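\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fL}{{\mathfrak l}}
\newcommand{\ssl}{{\mathfrak s\mathfrak l}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

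\begin{document}

\title{Genus zero space curves, frames, and hyperk\"ahler quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 14H50, 53C26}

\begin{abstract}
We give a short proof of the theorem of Bielawski and Peternell which presents nonplanar genus $0$ curves in $\oP^3\backslash\oP^1$ as a complexified hyperk\"ahler quotient by a nonreductive group. The zero set of the moment map is a frame bundle over the Hilbert scheme, and the geometry of the quotient can be read off a linear monad on $\oP^1$.
\end{abstract}

\maketitle
\thispagestyle{empty}

Space curves which avoid a fixed line and satisfy $h^1(\sN(-2))=0$ form a complexified hyperk\"ahler manifold \cite{Bi,BZ}. For nonplanar curves of genus $0$, Bielawski and Peternell \cite[Thm.~5.6]{BP} identified this manifold with a quotient of a flat space by a nonreductive group $\hat G_d$. Their proof is the only one we know of. It first obtains an open part of $(\cx^2)^{[d]}$ as a nonreductive symplectic quotient, using simultaneous triangularisation and Nakajima's K\"ahler quotient construction. It then builds a twistor space in two ways, develops a theory of reduction for orbits on which the metric degenerates, and compares the spaces of sections.

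Here we prove the theorem directly, from two observations. The first is that $\hat G_d$ is the stabiliser of four independent vectors in $\cx^{d+1}$, and that a zero of the moment map is the same thing as a curve $C$ with a basis of $H^0(\sO_C(1))$ extending the four coordinates. Freeness and properness of the action, and the identification of the quotient, are then automatic, even at the level of schemes. The second is that the direct image of the normal sheaf is the cohomology of a \emph{linear} monad on $\oP^1$. This matches the open subsets in the theorem and identifies the metrics. No twistor space has to be constructed, and no quotient theorem is used. Apart from textbook algebraic geometry, we only quote the results of Fogarty and Beauville which enter the definition of the metric.

The block matrices \eqref{AB} and the group action come from \cite{BP}, and our monad is a reduced form of the exact sequences in \cite[\S3.1]{BP}. The trace argument in Lemma \ref{algebra} is the one in \cite[Prop.~2.8]{Nak}; Diaconescu \cite{Di} applied it in families in his ADHM description of stable pairs. Proposition \ref{cohomology}(iii) is the classical test for jumping lines of a monad (cf.\ \cite[Ch.~II]{OSS}). For reductive groups, quotients of the present kind were introduced by Jardim and Verbitsky \cite{JV}.

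Section 1 contains the linear algebra, over an arbitrary base. The frame bundle appears in \S2 and the monad in \S3. In \S4 we recall the two complexified hyperk\"ahler structures and deduce the result (Theorem \ref{main}).

\begin{remark}
Two conventions, used in the arguments of \cite{BP}, are written into our definitions. The curves satisfy $h^0(\sO_C)=1$, and the rank defining the set $M_d^0$ is computed after reducing by the translation subgroup of $\hat G_d$. The examples in \S\ref{examples}, which are not needed for the proof, show that the statement is false without either convention. Throughout, $d\geq3$, $n=d-1$, and schemes are of finite type over $\cx$.\label{conventions}
\end{remark}

\section{Points in $\cx^2$ and framed algebras}

Let $G_0\subset GL(n,\cx)$ be the stabiliser of the vectors $e_1,e_2$, and $\g_0$ its Lie algebra. Define $\pr:\Mat_{n,n}(\cx)\to\g_0^\ast$ by $\langle\pr Z,\rho\rangle=\tr\rho Z$. Thus $\pr Z=0$ means that the last $n-2$ rows of $Z$ vanish.

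Let $R$ be a commutative $\cx$-algebra. A \emph{framed algebra} over $R$ is a quotient $Q=R[x,y]/I$ with an $R$-basis $f=(1,x,y,f_3,\dots,f_n)$. We index the standard basis of $R^d$ as $e_0,\dots,e_n$. Multiplication by $x$ and $y$ is given by matrices
\begin{equation}
A=\begin{pmatrix}0&a\\ e_1&X\end{pmatrix},\quad B=\begin{pmatrix}0&b\\ e_2&Y\end{pmatrix},\qquad X,Y\in\Mat_{n,n}(R).\label{AB}
\end{equation}
Any other frame of $Q$ is $f\left(\begin{smallmatrix}1&u\\0&h\end{smallmatrix}\right)^{-1}$ for a unique $h\in G_0(R)$ and a unique row $u$ with $u_1=u_2=0$. This change of frame acts by
\begin{equation}
(X,Y)\mapsto\bigl(hXh^{-1}-e_1uh^{-1},\; hYh^{-1}-e_2uh^{-1}\bigr).\label{action}
\end{equation}
We call $(X,Y)$ \emph{stable} if no proper submodule of $R^n$ contains $e_1,e_2$ and is preserved by $X$ and $Y$. By Nakayama's lemma this can be tested modulo maximal ideals.

\begin{lemma}
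The map $(Q,f)\mapsto(X,Y)$ is a bijection between framed algebras over $R$ and stable solutions of
\begin{equation}
Xe_2=Ye_1,\qquad \pr[X,Y]=0.\label{equations}
\end{equation}\label{algebra}
\end{lemma}
\begin{proof}
For any matrices of the form \eqref{AB},
$$[A,B]=\begin{pmatrix}ae_2-be_1&aY-bX\\ Xe_2-Ye_1&[X,Y]+e_1b-e_2a\end{pmatrix}.$$
Hence \eqref{equations} holds if and only if $a,b$ can be chosen so that $[A,B]=e_0j$ for some row $j$, and then $a,b$ are unique. Moreover, a submodule $Re_0\oplus S$ is preserved by $A,B$ precisely when $S$ contains $e_1,e_2$ and is preserved by $X,Y$. So stability means that the vectors $we_0$, for $w$ a word in $A,B$, generate $R^d$. In particular, a framed algebra yields a stable solution.

Conversely, take a stable solution and the corresponding $A,B,j$. We show that $jwe_0=0$ by induction on the length of $w$. Since $jw_1[A,B]w_2=(jw_1e_0)jw_2$, the inductive hypothesis implies that $jwe_0$ does not depend on the order of the letters of $w$. If $w$ has $p$ letters $A$ and $q$ letters $B$, then
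$$0=\tr[A,A^pB^{q+1}]=\sum_{i=0}^q\tr\bigl(A^pB^ie_0jB^{q-i}\bigr)=(q+1)\,jwe_0.$$
Stability now gives $j=0$, so $A$ and $B$ commute. The surjection $R[x,y]\to R^d$, $F\mapsto F(A,B)e_0$, sends $1,x,y$ to $e_0,e_1,e_2$. It defines the unique framed algebra with matrices $A,B$.
\end{proof}

We now linearise this bijection. On pairs of complex $n\times n$ matrices we have the symplectic form $\omega\bigl((\xi,\eta),(\xi',\eta')\bigr)=\tr(\xi\eta'-\xi'\eta)$. Put
$$U=\{(\xi,\eta);\ \xi e_2=\eta e_1\},\qquad \Lambda=\{(e_1u,e_2u);\ u_1=u_2=0\},\qquad W=U/\Lambda.$$
Since $\omega\bigl((e_1u,e_2u),(\xi,\eta)\bigr)=u(\eta e_1-\xi e_2)$, the space $U^\perp$ consists of all pairs $(e_1u,e_2u)$. Therefore $U\cap U^\perp=\Lambda$, and $\omega$ descends to a symplectic form on $W$.

Given a framed algebra and $\rho\in\g_0\otimes R$, the pair $([\rho,X],[\rho,Y])$ lies in $U\otimes R$, because $\rho e_1=\rho e_2=0$ and $Xe_2=Ye_1$. Denote its class by $\alpha(\rho)$, and let $\beta$ be the transpose of $\alpha$:
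\begin{equation}
\g_0\otimes R\stackrel{\alpha}{\longrightarrow}W\otimes R\stackrel{\beta}{\longrightarrow}\g_0^\ast\otimes R,\qquad \langle\beta v,\rho\rangle=\omega(\alpha\rho,v).\label{complex}
\end{equation}
Explicitly, $\beta(\xi,\eta)=\pr([X,\eta]+[\xi,Y])$.

\begin{lemma}
The map $\alpha$ is injective, $\beta\alpha=0$, and forgetting the frame induces an isomorphism $\Ker\beta/\im\alpha\simeq\Hom_{R[x,y]}(I,Q)$.\label{tangent}
\end{lemma}
\begin{proof}
Apply Lemma \ref{algebra} to $R[\epsilon]$, $\epsilon^2=0$. Framed algebras lifting $(Q,f)$ correspond to pairs $(X+\epsilon\xi,Y+\epsilon\eta)$ with $(\xi,\eta)\in U\otimes R$ and $\beta(\xi,\eta)=0$. Forgetting the frame gives a first order deformation of $I$, i.e.\ an element of $\Hom(I,Q)$ \cite[\S2]{Ha}. This element sends $F$ to minus the coefficient of $\epsilon$ in $F(A_\epsilon,B_\epsilon)e_0$, where $A_\epsilon,B_\epsilon$ are the lifted matrices, so it is $R$-linear in $(\xi,\eta)$.

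Every first order deformation arises in this way, since any lift of $f$ to it is a basis. Two lifts of the frame differ by a unique element $(1+\epsilon\rho,\epsilon u)$. By \eqref{action}, this changes $(\xi,\eta)$ by $([\rho,X],[\rho,Y])-(e_1u,e_2u)$. By the injectivity in Lemma \ref{algebra}, the change is nonzero unless $\rho=0$ and $u=0$. Dividing by $\Lambda\otimes R$ gives all three claims.
\end{proof}

The Hilbert scheme $(\cx^2)^{[d]}$ is smooth and irreducible \cite{Fo}, and the form $\sum dx_i\wedge dy_i$ on the locus of distinct points extends to a holomorphic symplectic form $\Omega$ on it \cite{Beau}. Its tangent space at $I$ is $\Hom(I,Q)$.

\begin{lemma}
For $R=\cx$, the isomorphism of Lemma \ref{tangent} identifies $\omega$ with $\Omega$.\label{form}
\end{lemma}
\begin{proof}
By Lemma \ref{algebra}, the stable solutions of \eqref{equations} form the bundle of frames over an open subset of $(\cx^2)^{[d]}$. We must show that $\Omega$ pulls back to $\tr dX\wedge dY$, and it suffices to do so over the locus of distinct points. The first columns of $A$ and $B$ are constant, so $\tr dX\wedge dY=\tr dA\wedge dB$. Locally $A=\gamma\diag(x_i)\gamma^{-1}$ and $B=\gamma\diag(y_i)\gamma^{-1}$. With $\theta=\gamma^{-1}d\gamma$ we obtain
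$$\tr dA\wedge dB=\sum_i dx_i\wedge dy_i-\sum_{i,k}(x_i-x_k)(y_i-y_k)\,\theta_{ik}\wedge\theta_{ki}.$$
The last sum changes sign when $i$ and $k$ are interchanged, so it vanishes.
\end{proof}

\section{Space curves and frames}

Let $P=\oP^3\backslash\{z_2=z_3=0\}$ and let $\pi:P\to\oP^1$ be the projection onto $[z_2,z_3]$. We denote by $R_d$ the open subscheme of the Hilbert scheme of $\oP^3$ consisting of nonplanar $C\subset P$ which have Hilbert polynomial $dk+1$, are flat over $\oP^1$, and satisfy $h^0(\sO_C)=1$. The map $\pi|_C$ is affine and proper, hence finite.

Let $M$ be the space of pairs of $n\times n$ matrices of linear forms in $z_2,z_3$. We write these as $X=X_0+tX_1$, $Y=Y_0+tY_1$, where $t=z_3/z_2$. Let $F_d\subset M$ be the locally closed subscheme of pairs which satisfy \eqref{equations} identically in $t$ and are stable at every $t\in\oP^1$. Finally, let $L$ be the additive group of rows $u$ of linear forms with $u_1=u_2=0$. The group $\hat G_d=G_0\ltimes L$ of matrices $\left(\begin{smallmatrix}1&u\\0&h\end{smallmatrix}\right)$ acts on $M$ by \eqref{action}.

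\begin{proposition}
There is a natural morphism $\Phi:F_d\to R_d$, and it is a Zariski locally trivial principal $\hat G_d$-bundle.\label{bundle}
\end{proposition}
\begin{proof}
By a \emph{framed curve} over a scheme $S$ we mean a closed subscheme $C\subset P\times S$ with sections $f_1=z_0$, $f_2=z_1$, $f_3,\dots,f_n$ of $\sO_C(1)$ such that
\begin{equation}
(1,f_1,\dots,f_n):\ \sO\oplus\sO(-1)^{\oplus n}\longrightarrow\pi_\ast\sO_C\label{frame}
\end{equation}
is an isomorphism on $\oP^1\times S$. Over an open subset $\Spec R$ of $\oP^1\times S$ on which $z\in\{z_2,z_3\}$ does not vanish, this is just a framed algebra, with $x=z_0/z$, $y=z_1/z$ and basis $1,f_1/z,\dots,f_n/z$. Replacing $z$ by $z'$ multiplies $X$ and $Y$ by $z/z'$. Hence Lemma \ref{algebra} identifies framed curves over $S$ with morphisms $S\to F_d$.

Let first $S$ be a point. By \eqref{frame}, a framed curve is finite and flat over $\oP^1$, has Hilbert polynomial $dk+1$ and $h^0(\sO_C)=1$, and $z_0,\dots,z_3,f_3,\dots,f_n$ is a basis of $H^0(\sO_C(1))$. So it belongs to $R_d$. Conversely, if $C\in R_d$, then $\pi_\ast\sO_C$ is a vector bundle of rank $d$ with $h^0=1$ and $h^1=0$. It is therefore $\sO\oplus\sO(-1)^{\oplus n}$, with the first summand generated by $1$. It follows that $h^0(\sO_C(1))=d+1$ and $h^1(\sO_C(1))=0$, and that \eqref{frame} is an isomorphism exactly when $z_0,\dots,z_3,f_3,\dots,f_n$ is a basis of $H^0(\sO_C(1))$.

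Consequently the spaces $H^0(\sO_C(1))$ form a vector bundle $V$ on $R_d$, compatible with base change. Its sections $z_0,\dots,z_3$ are everywhere independent, because the curves are nonplanar. A family of curves in $R_d$ is finite and flat over $\oP^1\times S$, by the fibrewise criterion of flatness. So \eqref{frame} is a map of vector bundles, and its invertibility can be tested at points of $S$. Thus $F_d$ is the bundle of those bases of $V$ which extend $z_0,\dots,z_3$. This is a Zariski locally trivial principal bundle for the group of changes of $f_3,\dots,f_n$. That group is $\hat G_d$, acting by \eqref{action}.
\end{proof}

\section{The normal sheaf and a linear monad}

Fix $m\in F_d$, and put $C=\Phi(m)$ and $N=\pi_\ast\sN_{C/\oP^3}$. Since $\pi|_C$ is finite, $N(k)$ and $\sN_{C/\oP^3}(k)$ have the same cohomology. The complexes \eqref{complex} over the two charts of $\oP^1$ glue to
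\begin{equation}
\g_0\otimes\sO\xrightarrow{\ \alpha=\alpha_0+t\alpha_1\ }W\otimes\sO(1)\xrightarrow{\ \beta=\beta_0+t\beta_1\ }\g_0^\ast\otimes\sO(2).\label{monad}
\end{equation}
Forgetting the frame does not depend on the chart, so Lemma \ref{tangent} identifies the cohomology of \eqref{monad} with $N$. By construction, $d\Phi$ sends a tangent vector at $m$, viewed as a section of $\Ker\beta$, to its image in $H^0(N)=T_CR_d$.

The same lemma with $R=\cx$ shows that $\alpha$ is injective on each fibre, so its transpose $\beta$ is surjective. Thus \eqref{monad} is a monad. In particular $N$ is a vector bundle, and its fibre at $t$ is the tangent space to $(\cx^2)^{[d]}$ at $C\cap\pi^{-1}(t)$.

\begin{proposition}
Let $H=\Ker\beta_0\cap\Ker\beta_1\subset W$. Then:
\begin{itemize}
\item[(i)] $H^1(N)\simeq\Coker H^0(\beta)$;
\item[(ii)] the natural map $H\to H^0(N(-1))$ is an isomorphism;
\item[(iii)] $h^1(N(-2))=h^0(N(-2))=\dim\Ker\beta_1\alpha_0$.
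\end{itemize}\label{cohomology}
\end{proposition}
\begin{proof}
With $K=\Ker\beta$ we have exact sequences
$$0\to\g_0\otimes\sO\to K\to N\to0,\qquad 0\to K\to W\otimes\sO(1)\to\g_0^\ast\otimes\sO(2)\to0.$$
They give $H^1(N)\simeq H^1(K)\simeq\Coker H^0(\beta)$ and $H^0(N(-1))\simeq H^0(K(-1))=H$. Sections of $N(-2)$ are sections of $N(-1)$ vanishing at $t=0$, i.e.\ elements of $H\cap\im\alpha_0$. As $\alpha_0$ is injective and $\beta_0\alpha_0=0$, this space is isomorphic to $\Ker\beta_1\alpha_0$. Finally, \eqref{monad} gives $\chi(N(-2))=\dim\g_0-\dim\g_0^\ast=0$.
\end{proof}

\section{The complexified hyperk\"ahler quotient}

Let $(E,\omega_E)$ be a symplectic vector space. We identify $\cx^2$ with $H^0(\sO_{\oP^1}(1))$ and write elements of $E\otimes\cx^2$ as $v(t)=v_0+tv_1$. This space carries an action of $\Mat_{2,2}(\cx)$ on the second factor, and the nondegenerate symmetric form
\begin{equation}
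g(v,v')=\tfrac12\bigl(\omega_E(v_1,v_0')-\omega_E(v_0,v_1')\bigr).\label{g}
\end{equation}
Let $J_0,J_1,J_2$ be the basis of $\ssl(2,\cx)$ sending $v$ to $tv_0$, $-v_0+tv_1$, $-v_1$ respectively. Then
\begin{equation}
\omega_E\bigl(v(t),v'(t)\bigr)=2\sum_{k=0}^2g(J_kv,v')\,t^k.\label{forms}
\end{equation}
A \emph{$\cx$-hyperk\"ahler structure} on a complex manifold is a holomorphic decomposition of this kind of its tangent bundle, for which the $2$-forms \eqref{forms} are closed. The distributions $E\otimes c$, $c\in\cx^2\backslash\{0\}$, are the kernels of these forms, so they are then integrable. We recall the two structures which are to be compared.

For $i=0,2$, let $R_d^i\subset R_d$ be the open subset where $h^1(\sN_{C/\oP^3}(-i))=0$. On $R_d^2$ the bundle $N(-2)$ has no cohomology, so $N$ is a sum of copies of $\sO(1)$. Hence $R_d^2\subset R_d^0$ and
$$T_CR_d=H^0(N)=E_C\otimes\cx^2,\qquad E_C=H^0(N(-1)).$$
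The forms $\Omega$ on the fibres of $N$ make up an $\sO(2)$-valued form, which induces $\omega_E$ on $E_C$. This is the structure on $R_d^2$ given by the twistor formulae of \cite[\S3(F)]{HKLR}; see \cite[\S3]{BP} and \cite[\S1]{BZ}.

On the other side, $\omega$ makes $M$ a flat $\cx$-hyperk\"ahler manifold, with metric $g=\tr(dX_1dY_0-dX_0dY_1)$. Let $M_d\subset M$ consist of pairs which are stable at every $t\in\oP^1$ and for which the first two entries of $Xe_2-Ye_1$ vanish. The moment map $\mu=(\mu_0,\mu_L)$ for the action \eqref{action} and the forms \eqref{forms} is
$$\mu_0=\pr[X(t),Y(t)],\qquad \langle\mu_L,u\rangle=u(t)\bigl(X(t)e_2-Y(t)e_1\bigr).$$
Its zero scheme $\mu^{-1}(0)\subset M_d$ is therefore $F_d$.

As in \cite[\S\S4--5]{BP}, the reduction is taken in two stages\footnote{For $d\geq 4$ the group $G_0$ preserves $\mu_L^{-1}(0)$, though not $M_d$ itself.}. The set $\mu_L^{-1}(0)$ is open in $U\otimes\cx^2$, and $L$ acts on it by translations through $\check\fL=\Lambda\otimes\cx^2$. So $\mu_L^{-1}(0)/L$ is open in the flat space $W\otimes\cx^2$. The group $G_0$ acts there with moment map $\mu_0$. At a point of $\mu^{-1}(0)$ we have $d\mu_0=H^0(\beta)$, and the fundamental vector fields $\check\rho=\alpha_0\rho+t\alpha_1\rho$, $\rho\in\g_0$, form a subspace $\check\g_0\simeq\g_0$ of $W\otimes\cx^2$. By definition, such a point belongs to
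\begin{itemize}
\item $M_d^0$, if the vectors $J\check\rho$, $J\in\ssl(2,\cx)$, $\rho\in\g_0$, span a subspace of $W\otimes\cx^2$ of dimension $3\dim\g_0$;
\item $M_d^2$, if $g$ is nondegenerate on $\check\g_0$.
\end{itemize}
In the second case the tangent space $\Ker d\mu_0/\check\g_0$ of the quotient is identified with the \emph{horizontal space} $\Ker d\mu_0\cap\check\g_0^\perp$. The quotient structure is obtained by restricting $g$ and the action of $\Mat_{2,2}(\cx)$ to this space.

\begin{theorem}[Bielawski--Peternell]
The map $\Phi$ induces a bijection between $\mu^{-1}(0)/\hat G_d$ and $R_d$. It restricts to a biholomorphism of complex manifolds
$$\bigl(\mu^{-1}(0)\cap M_d^0\bigr)/\hat G_d\longrightarrow R_d^0,$$
and to an isomorphism of $\cx$-hyperk\"ahler manifolds
$$\bigl(\mu^{-1}(0)\cap M_d^2\bigr)/\hat G_d\longrightarrow R_d^2.$$\label{main}
\end{theorem}
\begin{proof}
By Proposition \ref{bundle}, $\hat G_d$ acts freely and properly on $\mu^{-1}(0)$, and the quotient is $R_d$, both as a scheme and as a complex space. Let $m\in\mu^{-1}(0)$ and $C=\Phi(m)$.

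By \eqref{complex} and \eqref{forms},
\begin{equation}
\langle d\mu_0(v),\rho\rangle=2\sum_{k=0}^2g(J_k\check\rho,v)\,t^k,\qquad v\in W\otimes\cx^2.\label{dmu}
\end{equation}
Hence $m\in M_d^0$ if and only if $d\mu_0=H^0(\beta)$ is surjective. By Proposition \ref{cohomology}(i), this means that $C\in R_d^0$. At such a point $\mu^{-1}(0)$ is smooth, and so $R_d$ is smooth at $C$. This gives the biholomorphism.

Since $\beta_0\alpha_1+\beta_1\alpha_0=0$, formula \eqref{g} yields $g(\check\rho,\check\rho')=\langle\beta_1\alpha_0\rho',\rho\rangle$. By Proposition \ref{cohomology}(iii), $m\in M_d^2$ if and only if $C\in R_d^2$.

Suppose that this holds. By \eqref{dmu}, the horizontal space is the $g$-orthogonal of the span of $\Mat_{2,2}(\cx)\,\check\g_0$, and this span is $(\im\alpha_0+\im\alpha_1)\otimes\cx^2$. So the horizontal space is $H\otimes\cx^2$. On it, $d\Phi$ is the isomorphism $H\to E_C$ of Proposition \ref{cohomology}(ii), tensored with the identity of $\cx^2$. By Lemma \ref{form}, that isomorphism takes $\omega$ to $\omega_E$. Therefore $d\Phi$ preserves both the action of $\Mat_{2,2}(\cx)$ and the metric. The forms \eqref{forms} on $R_d^2$ are the pullbacks of $\Omega$ under $C\mapsto C\cap\pi^{-1}(t)$, so they are closed, and both sides are $\cx$-hyperk\"ahler.
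\end{proof}

\begin{remark}
Proposition \ref{bundle} says more than the theorem: the whole scheme $R_d$ is the geometric quotient of the scheme $\mu^{-1}(0)$ (compare \cite[Remark 5.7]{BP}). In particular their smooth loci correspond. We have neither used nor proved the further assertion, made in \cite[\S5]{BP}, that every smooth point of $R_d$ lies in $R_d^0$.
\end{remark}

\subsection{Two examples\label{examples}}
We finish by showing that the conventions of Remark \ref{conventions} are necessary.

\begin{example}
The disjoint union of a smooth plane cubic and a line in $P$ is nonplanar, flat over $\oP^1$, and has Hilbert polynomial $4k+1$ (see \cite{NS} for curves of degree four). It has $h^0(\sO_C)=2$, so by \eqref{frame} it does not come from a point of $\mu^{-1}(0)$. Thus the equality $h^0(\sO_C)=1$, used in \cite[\S5]{BP}, does not follow from the other conditions on $C$.
\end{example}

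\begin{example}
The rank condition in \cite[Prop.~5.5(i)]{BP} is derived on $\mu_L^{-1}(0)/L$, as above, but is worded in terms of $T_mM_d$. We show that the rank in $T_mM_d$ is not constant on orbits, and can be maximal at a curve outside $R_d^0$.

Make $\sO\oplus\sO(-1)^{\oplus5}$ into an algebra with generators $\phi_1,\dots,\phi_4,\nu$ by setting $\phi_i^2=(t-i)\phi_i+\nu$ and letting all other products of generators vanish. Its spectrum $C$ consists of four disjoint lines and a double structure on the line $D=\{\phi_1=\dots=\phi_4=\nu=0\}$. Near the point $t=i$ of $D$ it is the plane curve $\phi_i^2(\phi_i-t+i)=0$, and near any other point of $D$ it is the plane curve $\nu^2=0$. Two general combinations $x=\sum p_i\phi_i+p\nu$ and $y=\sum q_i\phi_i+q\nu$ separate points and tangent vectors in every fibre. They embed $C$ as an element of $R_6$.

Since $H^1(T\oP^3|_C)=0$ by the Euler sequence, $H^1(\sN_{C/\oP^3})=H^1(\sT^1_C)$, where $\sT^1_C$ is the cokernel of $T\oP^3|_C\to\sN_{C/\oP^3}$. Modulo a subsheaf of finite length, $\sT^1_C$ is a line bundle on $D$, whose dual is generated by the above local equations. The quadric $\nu^2$ gives a section of this dual twisted by $\sO(2)$. It has exactly four simple zeros, as $\nu^2=\phi_i^2(\phi_i-t+i)^2$. So the line bundle is $\sO(-2)$, and $h^1(\sN_{C/\oP^3})=1$. By \eqref{dmu} and Proposition \ref{cohomology}(i), at each point over $C$ there is, up to scale, exactly one nontrivial relation $\sum J_k\check\rho_k\equiv0$ modulo $\check\fL$.

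Choose a frame spanning $\langle\phi_1,\dots,\phi_4,\nu\rangle$, identify this space with $\cx^5$, and now regard $\check\rho=([\rho,X],[\rho,Y])$ as an element of $T_mM_d$. Consider the $3$-dimensional space of $\rho=\nu r$, where $r$ is a row with $r_1=r_2=0$. For these $\rho$, all $J\check\rho$ lie in the $8$-dimensional space of $(\xi,\eta)$ such that
$$\xi\nu=\eta\nu=0,\qquad(\xi\phi_i,\eta\phi_i)=c_i(t)\,(p_i\nu,q_i\nu),\quad\deg c_i\leq1.$$
As $9>8$, there is a nontrivial relation $\sum J_k\check\rho_k=0$ in $T_mM_d$, with $\rho_k=\nu r_k$. Moving $m$ by $u\in L$ turns its left-hand side into $(e_1u',e_2u')$, where $u'=\sum J_k(u\nu)\,r_k$. The linear polynomial $u\nu$ is arbitrary, since $\nu\notin\langle x,y\rangle$, so we can arrange that $u'\neq0$. At the new point the only relation modulo $\check\fL$ does not hold in the tangent space of $M_d$. The rank there is $3\dim\g_0$, although $C\notin R_6^0$.
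\end{example}

\end{document}
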